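\documentclass{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\renewcommand{\L}{{\mathcal L}}
\newcommand{\LL}{{\mathbf L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\k}{\Bbbk}
\newcommand{\HH}{{\mathfrak H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\newcommand{\abs}[1]{\left| #1 \right|}

\begin{document}

\title[Why is degree three enough?]{Why is degree three enough to
decompose the Lie algebra of an arrangement group?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex hyperplane arrangement is decomposable if its holonomy Lie
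algebra is as small in degree $3$ as the rank $2$ flats allow.
Papadima and Suciu proved that the associated graded Lie algebra of
the arrangement group then agrees with the holonomy Lie algebra, is
torsion-free, and splits into local factors in degrees $\ge 2$.
We give a short, elementary proof of their theorem, over the integers.
The splitting comes from one identity, which shows that the centralizer
of the generators outside a rank $2$ flat is an ideal.
The passage to the group comes from a comparison with pencils, and
needs neither formality nor Kohno's theorem.
\end{abstract}
\maketitle

\section{Introduction}
\label{sect:intro}

\subsection{}
This note gives a short proof of the decomposition theorem of
Papadima and Suciu \cite{PS}. Throughout, $\A$ is a finite set of linear
hyperplanes in $\C^{\ell}$, with complement $M(\A)$ and group
$G(\A)=\pi_1(M(\A))$. The theorem, stated in full as
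Theorem~\ref{thm:main}, says in particular that a numerical condition in
degree $3$ forces an isomorphism of graded Lie algebras,
\begin{equation}
\label{eq:dec}
\gr_{\ge 2}(G(\A))\cong \prod_{X\in\L_2(\A)}\gr_{\ge 2}(F_{\mu(X)}).
\end{equation}
The notation is as follows.
\begin{itemize}
\item $\L_2(\A)$ consists of the flats $H\cap K$, with $H\ne K$ in $\A$.
Each such flat $X$ determines a pencil
$\A_X=\{H\in\A\mid H\supset X\}$, and $\mu(X)=\abs{\A_X}-1$.
\item $\gr(G)$ is the graded Lie algebra formed by the lower central
series quotients of a group $G$, and $\phi_r(G)$ is the rank of $\gr_r(G)$.
\item $F_n$ and $\LL_n$ are the free group and the free Lie algebra of
rank $n$. Lie algebras are taken over $\Z$.
\end{itemize}

\subsection{}
The link between the two sides of \eqref{eq:dec} is the
{\em holonomy Lie algebra} $\HH(\A)$. It has generators $x_H$ of
degree $1$, indexed by $H\in\A$, and relations
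\begin{equation}
\label{eq:holo}
[x_H,z_X]=0 \quad (X\in\L_2(\A),\ H\in\A_X),
\qquad\text{where } z_X=\sum_{K\in\A_X}x_K .
\end{equation}
The theorem has an algebraic half, which splits the derived algebra
$\HH'(\A)=\HH_{\ge 2}(\A)$, and a topological half, which identifies
$\HH(\A)$ with $\gr(G(\A))$.

In \cite[\S4]{PS}, the algebraic half takes three commutation claims and
three inductions. L\"ofwall \cite[Theorems 2.7 and 2.9]{Lo}, working
with a wider class of Lie algebras, reduced this to one induction on
degree, in which brackets are rewritten so as to avoid a chosen generator.
His is the shortest earlier argument we know of. It does not address the
topological half. That half is deduced in \cite[\S5]{PS} from Kohno's
isomorphism $\HH(\A)\otimes\Q\cong\gr(G(\A))\otimes\Q$, see \cite{Ko},
which rests on the rational homotopy theory of Sullivan and Morgan.

\subsection{}
We simplify both halves. On the algebraic side, we look at the elements
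$c$ that commute with all the generators outside a pencil $\A_X$.
For every arrangement, they form an ideal (Lemma~\ref{lem:central}).
The reason is that, in a bracket $[x_K,c]$ with $K\in\A_X$, the
generator $x_K$ can be exchanged for $z_Y$, where $Y$ is any other flat
in $\L_2(\A)$ lying on $K$. The hypothesis in degree $3$ places
$\HH_2(\A_X)$ in this ideal, and that settles all degrees at once, with
no rewriting of brackets.

On the topological side, Kohno's theorem turns out to be unnecessary.
An element of $\HH(\A)$ that vanishes in $\gr(G(\A))$ must vanish in the
holonomy Lie algebra of each pencil (Lemma~\ref{lem:kernel}), and so it is
zero, by the algebraic half. Apart from the formal properties of $\gr$,
we quote only two classical facts.
\begin{itemize}
\item[(A)] (Magnus, Witt; see \cite[Chapter 5]{MKS}.)
We have $\gr(F_n)\cong\LL_n$. The graded pieces are free abelian groups,
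and $\prod_{r\ge 1}(1-t^r)^{\phi_r(F_n)}=1-nt$.
\item[(B)] (See \cite[Chapter 5]{OT}.)
Choose a linear form $f_H$ with kernel $H$, for each $H\in\A$. The winding
numbers of the maps $f_H\colon M(\A)\to\C^*$ along loops define an
isomorphism $H_1(M(\A);\Z)\cong\Z^{\A}$.
\end{itemize}

\subsection{}
Several ingredients are borrowed, though we prove them all. The maps
$\pi$ and $\iota$, Lemma~\ref{lem:split}, and the vanishing of triple
brackets come from \cite{PS}. The plan of showing that outside
generators annihilate $\HH'(\A_X)$ is L\"ofwall's.
Lemma~\ref{lem:central} can also be derived from the known fact that the
subalgebra generated by the outside generators is an ideal; see
\cite[Proposition 3.3]{Lo} and, for graphs, \cite[\S2]{LS}.
Lemma~\ref{lem:psi} is a special case of \cite[Proposition 5.1]{MP}.
The idea of comparing $G(\A)$ with the groups of its pencils appears in
\cite{Fa} and \cite{CFR}. In a similar spirit, Koberda and Suciu
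\cite{KS} recently identified $\HH(\A)$ with $\gr(G(\A))$ for graphic
arrangements, by a fiber product argument that works for both Lie
algebras.

\section{Decomposable arrangements}
\label{sect:state}

Here we set up the local maps and state the theorem.

\subsection{}
Two distinct hyperplanes $H,K\in\A$ belong to exactly one of the
pencils $\A_X$, the one with $X=H\cap K$. Therefore
\begin{equation}
\label{eq:meet}
\abs{\A_X\cap\A_Y}\le 1 \quad\text{for $X\ne Y$ in $\L_2(\A)$}.
\end{equation}
The relations of $\HH(\A_X)$ say only that $z_X$ is central. Trading one
generator for $z_X$, we find
\begin{equation}
\label{eq:local}
\HH(\A_X)\cong\LL_{\mu(X)}\times\LL_1 .
\end{equation}

Define $\pi_X\colon\HH(\A)\to\HH(\A_X)$ by sending $x_H$ to $x_H$ if
$H\in\A_X$, and to $0$ otherwise. This respects the relations attached to
$X$. It respects those attached to $Y\ne X$ because, by \eqref{eq:meet},
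at most one of the generators occurring in them survives. Together, the
$\pi_X$ give a map of graded Lie algebras,
\[
\pi'\colon\HH'(\A)\longrightarrow\prod_{X\in\L_2(\A)}\HH'(\A_X),
\]
whose part of degree $r$ we denote by $\pi'_r$.

\begin{definition}[\cite{PS}]
The arrangement $\A$ is {\em decomposable} if, for every field $\k$,
\begin{equation}
\label{eq:def}
\dim_{\k}\HH_3(\A)\otimes\k=\sum_{X\in\L_2(\A)}\phi_3(F_{\mu(X)}).
\end{equation}
\end{definition}

\subsection{}
The result to be proved is the following.

\begin{theorem}[{\cite[Theorem 2.4]{PS}}]
\label{thm:main}
For a decomposable arrangement $\A$, the following hold.
\begin{enumerate}
\item\label{t1} The graded Lie algebras $\HH(\A)$ and $\gr(G(\A))$ are
isomorphic.
\item\label{t2} The graded abelian group $\HH(\A)$ has no torsion.
\item\label{t3} The map $\pi'$ is an isomorphism of graded Lie algebras.
\item\label{t4} With $b_1=\abs{\A}$ and $b_2=\sum_{X\in\L_2(\A)}\mu(X)$,
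\[
\prod_{r=1}^{\infty}(1-t^r)^{\phi_r(G(\A))}
=(1-t)^{b_1-b_2}\prod_{X\in\L_2(\A)}(1-\mu(X)t).
\]
\end{enumerate}
\end{theorem}

The isomorphism \eqref{eq:dec} follows from parts \eqref{t1} and
\eqref{t3}, by \eqref{eq:local} and (A).

\section{Bijectivity of $\pi'$}
\label{sect:alg}

This section contains the algebraic half of the proof.

\subsection{}
The relations of $\HH(\A_X)$ are among those of $\HH(\A)$, so
$x_H\mapsto x_H$ defines a map $\iota_X\colon\HH(\A_X)\to\HH(\A)$. Adding
these maps gives a homomorphism of graded abelian groups,
$\iota'\colon\prod_X\HH'(\A_X)\to\HH'(\A)$.

\begin{lemma}
\label{lem:split}
We have $\pi'\circ\iota'=\id$. If $\A$ is decomposable, then $\pi'_3$ is
injective.
\end{lemma}

\begin{proof}
The composite $\pi_X\circ\iota_Y$ is the identity if $X=Y$. If $X\ne Y$,
its image is abelian, by \eqref{eq:meet}, so it kills $\HH'(\A_Y)$.
This proves the first assertion, and shows that
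$\HH_3(\A)\cong N\oplus\bigoplus_X\HH_3(\A_X)$, where $N=\ker\pi'_3$.
By \eqref{eq:local} and (A), condition \eqref{eq:def} means that
$N\otimes\k=0$. A finitely generated abelian group with this property for
every field $\k$ is zero.
\end{proof}

\subsection{}
The next lemma is the main point. It holds for every arrangement.

\begin{lemma}
\label{lem:central}
For each $X\in\L_2(\A)$, the centralizer
\[
C_X=\{c\in\HH(\A)\mid [x_H,c]=0 \text{ for all } H\in\A\setminus\A_X\}
\]
is an ideal of $\HH(\A)$.
\end{lemma}

\begin{proof}
Let $c\in C_X$ and $K\in\A$. We must show that $[x_K,c]$ commutes with
$x_H$, for each $H\notin\A_X$. If $K\notin\A_X$, then $[x_K,c]=0$.
If $K\in\A_X$, put $Y=H\cap K$. By \eqref{eq:meet}, all members of $\A_Y$
other than $K$ lie outside $\A_X$, and so
\[
[x_K,c]=[z_Y,c].
\]
Since $x_H$ commutes with both $z_Y$ and $c$, it commutes with their
bracket.
\end{proof}

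\begin{prop}
\label{prop:iso}
If $\A$ is decomposable, then $\pi'$ is bijective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:split}, it suffices to show that $\iota'$ is onto.
The group $\HH'(\A)$ is spanned by the monomials
\[
m=[x_{H_1},[x_{H_2},\dots,[x_{H_s},[x_K,x_L]]\dots]],
\qquad s\ge 0,\quad K\ne L .
\]
Fix one, and put $X=K\cap L$. If $H\notin\A_X$, then no pencil contains
all of $H$, $K$, $L$, so every $\pi_Y$ kills $[x_H,[x_K,x_L]]$. As
$\pi'_3$ is injective, this bracket is zero. Thus $[x_K,x_L]\in C_X$.

By Lemma~\ref{lem:central}, every inner bracket of $m$ lies in $C_X$.
Hence $m=0$ if some $H_i$ is outside $\A_X$. Otherwise, $m$ belongs to
$\iota_X(\HH'(\A_X))$.
\end{proof}

\section{The $\Psi$ map}
\label{sect:top}

In this section $\A$ is arbitrary. By (B), we may identify
$\gr_1(G(\A))=H_1(M(\A);\Z)$ with $\HH_1(\A)$, so that the coefficient of
$x_H$ in the class of a loop is the winding number of $f_H$ along it.

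\begin{lemma}
\label{lem:psi}
This identification extends to a surjective map of graded Lie algebras,
$\Psi_{\A}\colon\HH(\A)\to\gr(G(\A))$.
\end{lemma}

\begin{proof}
Since $\gr(G(\A))$ is generated in degree $1$, we only need to check that
the relations \eqref{eq:holo} hold in it. Let $H\in\A_X$. Choose a point
$p\in X$ lying on no hyperplane outside $\A_X$, and a loop
$\gamma\colon S^1\to M(\A_X)$ of class $x_H$. For small $\epsilon>0$,
consider the torus
\[
T(s,t)=p+\epsilon s\gamma(t),\qquad s,t\in S^1\subset\C .
\]
If $K\in\A_X$, then $f_K(T(s,t))=\epsilon s f_K(\gamma(t))\ne 0$.
If $K\notin\A_X$, then $f_K\circ T$ stays in a disk about $f_K(p)$ that
misses $0$. So $T$ maps into $M(\A)$, and its two coordinate circles have
classes $z_X$ and $x_H$. These classes are therefore represented by
commuting elements of $G(\A)$, and their bracket vanishes.
\end{proof}

\begin{lemma}
\label{lem:kernel}
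We have $\ker\Psi_{\A}\subset\ker\pi'$.
\end{lemma}

\begin{proof}
Let $X\in\L_2(\A)$. In suitable linear coordinates
$(u,v,w)\in\C\times\C\times\C^{\ell-2}$, the pencil $\A_X$ consists of the
hyperplanes $u=0$ and $v=a_iu$, for $1\le i\le\mu(X)$. The map
$(u,v,w)\mapsto(v/u,u,w)$ identifies $M(\A_X)$ with
$(\C\setminus\{a_1,\dots,a_{\mu(X)}\})\times\C^*\times\C^{\ell-2}$, so
$G(\A_X)\cong F_{\mu(X)}\times\Z$. By \eqref{eq:local} and (A), the map
$\Psi_{\A_X}$ is in each degree a surjection between free abelian groups
of the same finite rank. Hence it is bijective.

The inclusion $M(\A)\subset M(\A_X)$ induces the right-hand arrow in the
square
\begin{equation}
\label{eq:square}
\begin{CD}
\HH(\A) @>{\Psi_{\A}}>> \gr(G(\A))\\
@V{\pi_X}VV @VVV\\
\HH(\A_X) @>{\Psi_{\A_X}}>{\cong}> \gr(G(\A_X)).
\end{CD}
\end{equation}
In degree $1$, both vertical arrows forget the winding numbers about the
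hyperplanes outside $\A_X$. So the square commutes on generators, and hence
everywhere. It follows that $\ker\Psi_{\A}\subset\ker\pi_X$, for every $X$.
Finally, $\ker\Psi_{\A}\subset\HH'(\A)$, because $\Psi_{\A}$ is graded and
is bijective in degree $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sect:proof}

Let $\A$ be decomposable. Part \eqref{t3} is Proposition~\ref{prop:iso}.
By Lemma~\ref{lem:kernel}, the surjection $\Psi_{\A}$ is then injective,
which gives part \eqref{t1}.

By part \eqref{t3} and \eqref{eq:local}, we have
$\HH(\A)\cong\Z^{\A}\oplus\bigoplus_X\LL'_{\mu(X)}$ as graded abelian
groups. With (A), this gives part \eqref{t2}. With part \eqref{t1}, it also
gives $\phi_1(G(\A))=b_1$ and $\phi_r(G(\A))=\sum_X\phi_r(F_{\mu(X)})$ for
$r\ge 2$. Witt's formula now yields
\[
\prod_{r=1}^{\infty}(1-t^r)^{\phi_r(G(\A))}
=(1-t)^{b_1}\prod_{X\in\L_2(\A)}\frac{1-\mu(X)t}{(1-t)^{\mu(X)}},
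\]
which is part \eqref{t4}. \qed

\begin{remark}
The proof also works one field at a time. Suppose \eqref{eq:def} holds for
a single field $\k$. The proof of Lemma~\ref{lem:split} shows that
$\pi'_3\otimes\k$ is injective. The proofs of Lemma~\ref{lem:central} and
Proposition~\ref{prop:iso} apply unchanged to $\HH(\A)\otimes\k$, and the
bottom arrow of \eqref{eq:square} stays bijective after tensoring with
$\k$. So $\pi'\otimes\k$ and $\Psi_{\A}\otimes\k$ are isomorphisms. For
$\k=\Q$, this recovers the rational form of the theorem given in
\cite[\S2.4]{PS}.
\end{remark}

\end{document}
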